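# A short proof of blow-up for the strongly damped wave equation in the plane, up to the critical exponent 10/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Chen recently proved that solutions of $u_{tt}-\Delta u-\Delta u_t=|u|^p$ in $\mathbb R^2$ blow up in finite time if $2<p\le 10/3$ and the initial velocity has positive integral. We give a short elementary proof, by testing the equation against an explicit free wave multiplied by a cutoff. The critical and subcritical exponents are treated together, and no estimate of the fundamental solution is needed. The proof applies to weak solutions with integrable data, covers velocities of mean zero, and also gives blow-up for $2<p\le 7/3$ in $\mathbb R^3$.

## 1. Introduction

Consider real-valued solutions of

$$
u_{tt}-\Delta u-\Delta u_t=|u|^p\quad(t>0,\ x\in\mathbb R^2),\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1}
$$

A *mild solution* on $[0,T)$ is a function $u\in C([0,T);H^2)\cap C^1([0,T);L^2)$ such that

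$$
u(t)=S_0(t)u_0+S_1(t)u_1+\int_0^tS_1(t-s)|u(s)|^p\,ds. \tag{2}
$$

Here $S_0(t)$ and $S_1(t)$ are the Fourier multipliers whose symbols solve $y''+|\xi|^2(y'+y)=0$ with initial data $(1,0)$ and $(0,1)$, respectively.

### Known results

D'Abbicco and Reissig [5] proved small data global existence for $p>4$, and blow-up for suitable data when $1<p\le3$. The usual test function method stops at $p=3$; see also [6]. D'Abbicco [4] proved small data global existence for $p>10/3$ when $u_0=0$. Chen, who had already found the critical exponent $7/3$ in three dimensions [1], closed the remaining gap.

**Theorem 1** (Chen [2, Theorem 2.1]). *Let $2<p\le10/3$, and let $u_0,u_1\in C_c^\infty(\mathbb R^2)$ with $\int u_1\,dx>0$. Then (1) has no mild solution on $[0,\infty)$. In other words, the maximal mild solution has $T_{\max}<\infty$.*

The proof in [2] is the only one we know of. It establishes positivity of the fundamental solution through Bernstein functions, computes its asymptotics near the wave front, and bounds its circular means from below in several regions. It then runs one pointwise iteration for $p<10/3$ and another for $p=10/3$, propagates the resulting bounds into the cone, and ends with an ODE comparison.

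A later paper of Chen [3] proves blow-up below the Strauss exponent for radial, compactly supported data in dimensions $n\ge4$. It uses a recursion for space-time integrals of $|u|^p$. That argument requires an exact positive solution of the adjoint equation and a weighted estimate of $u$ outside the wave front. It also relies on gaining a power of the radius at each step, which excludes the endpoint.

### What is new

We give a self-contained proof of Theorem 1 from one calculus lemma and the inequalities of Hölder and Young. It uses no kernel estimates, no exact solution of the damped equation or its adjoint, and no pointwise or exterior bound on $u$. It also proves a stronger statement.

Write $z=(t,x)$ and

$$
Q=[0,\infty)\times\mathbb R^2,\qquad B_R=\{z\in Q:|z|\le R\},\qquad \Box=\partial_t^2-\Delta,\qquad L^*=\Box+\Delta\partial_t .
$$

A *global weak solution* of (1) is a function $u$ that lies in $L^p(B_R)$ for every $R$ and satisfies

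$$
\int_Q|u|^p\psi\,dz+D(\psi)=\int_Qu\,L^*\psi\,dz\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^3), \tag{3}
$$

where

$$
D(\psi)=\int_{\mathbb R^2}\big[u_1\psi-u_0(\psi_t+\Delta\psi)\big]_{t=0}\,dx .
$$

**Theorem 2.** *Let $2<p\le10/3$ and $u_0,u_1\in L^1(\mathbb R^2)$. Every global weak solution of (1) satisfies*

$$
\int_Q|u|^p\,dz=-\int_{\mathbb R^2}u_1\,dx .
$$

*In particular, there is no global weak solution if $\int u_1\,dx>0$, and no nonzero one if $\int u_1\,dx=0$.*

Theorem 2 is proved in Sections 2 and 3, and Theorem 1 is deduced in Section 4. Section 5 treats three dimensions and is not needed for either theorem.

### The idea and its sources

By time $t$ the damping spreads a wave front to width $\sqrt t$. A *free* wave of width $R$ should therefore be an adequate approximate solution of $L^*\psi=0$ until time $R^2$. We take a positive free wave of width $R$, cut it off at distance $R^2$, and treat the damping as an error term. This bounds the integral of $|u|^p$ over $B_R$ by the $p$-th root of its integral over $B_{R^2}$. Since $p>2$, taking the root outweighs squaring the radius, and $u\in L^p(Q)$ follows.

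Steps 1 and 3 of Section 3 are standard parts of the test function method [8, 11]. Positive free waves were used as test functions for the undamped equation in [10, 7]. Our wave is obtained from the function $((\lambda+t)^2-|x|^2)^{-1/2}$ of [7] by the classical device of making the time shift imaginary (see [9]). This removes the singularity on the cone, which matters because (1) has no finite speed of propagation. An inequality linking the times $\sqrt t$ and $t$ appears in pointwise form in [1, 2], and a recursion for integrals of $|u|^p$ is compared with a polynomial upper bound in [3].

**Notation.** We put $r=|x|$, $\langle s\rangle=\sqrt{1+s^2}$ and $p'=p/(p-1)$. The hypothesis $2<p\le10/3$ means $10/7\le p'<2$. We write $|\partial^kf|$ for the largest modulus of a partial derivative of $f$ of order $k$ in $(t,x)$. The constants $c,C>0$ may depend on $p$ and the data, but never on the radii.

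## 2. The test function

Fix $\chi\in C_c^\infty(\mathbb R^3)$ with $0\le\chi\le1$, $\chi=1$ for $|z|\le\frac12$, and $\chi=0$ for $|z|\ge1$. Set

$$
q=(1+it)^2+|x|^2,\qquad \Phi=\operatorname{Re}\big(q^{-1/2}\big),\qquad \psi_R(z)=\Phi\Big(\frac zR\Big)\,\chi\Big(\frac z{R^2}\Big),
$$

where $q^{-1/2}$ is the principal power.

**Lemma.** *Let $2<p\le10/3$ and $R\ge2$. Then $\psi_R$ is smooth, nonnegative and supported in $\{|z|\le R^2\}$. Moreover:*

- (a) *$\psi_R\ge c$ on $B_R$, and $\psi_R\to1$ pointwise as $R\to\infty$;*
- (b) *$|\partial^k\psi_R|\le CR^{-k}$ on $Q$ for $0\le k\le3$;*
- (c) *$\|L^*\psi_R\|_{L^{p'}(Q)}\le C$.*

*Proof.* We have $\operatorname{Im}q=2t$, and $q\ge1$ when $t=0$. Thus $q$ avoids $(-\infty,0]$, so $q^{-1/2}$ is smooth and has positive real part. Hence $\Phi$ is smooth and positive, with $\Phi(0)=1$. This gives the first assertion and (a), with $c=\min_{B_1}\Phi$.

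To prove (b), put $a=\langle t+r\rangle$ and $b=\langle t-r\rangle$, so that $1\le b\le a$ on $Q$. The factorization

$$
q=\big(1+i(t+r)\big)\big(1+i(t-r)\big)
$$

shows that $|q|=ab$. Since $|\partial q|\le2a$, $|\partial^2q|\le2$ and $|\partial^3q|=0$, we have $|\partial^kq|\le2|q|\,b^{-k}$ for $1\le k\le 3$. The chain rule now gives

$$
|\partial^k\Phi|\le C\,(ab)^{-1/2}\,b^{-k}\qquad\text{on }Q,\quad 0\le k\le3. \tag{4}
$$

In particular these derivatives are bounded, and (b) follows from the Leibniz rule.

To prove (c), we first check that $\Box\Phi=0$. Indeed, $\Box q=-6$ and $q_t^2-|\nabla_xq|^2=-4q$, so

$$
\Box\, q^{-1/2}=-\tfrac12q^{-3/2}(-6)+\tfrac34q^{-5/2}(-4q)=0 .
$$

Let $\varphi(z)=\psi_R(Rz)=\Phi(z)\chi(z/R)$, which is supported in $\{|z|\le R\}$. On $B_R$ we have $b\le2R$, that is, $R^{-1}\le2b^{-1}$. The Leibniz rule, the equation $\Box\Phi=0$ and (4) therefore give, on $B_R$,

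$$
|\Box\varphi|\le C\big(R^{-1}|\partial\Phi|+R^{-2}\Phi\big)\le CR^{-1}(ab)^{-1/2}b^{-1},
$$

$$
|\Delta\varphi_t|\le C\sum_{k=0}^3R^{k-3}|\partial^k\Phi|\le C(ab)^{-1/2}b^{-3}.
$$

Since $a\ge r$ and $b\ge1$, it follows that

$$
|(L^*\psi_R)(Rz)|=\big|R^{-2}\Box\varphi(z)+R^{-3}\Delta\varphi_t(z)\big|\le CR^{-3}\,r^{-1/2}\langle t-r\rangle^{-3/2}\qquad(z\in B_R). \tag{5}
$$

The dilation $z\mapsto Rz$ has Jacobian $R^3$. Using polar coordinates in $x$ and putting $s=t-r$, we obtain

$$
\int_Q|L^*\psi_R|^{p'}dz\le CR^{3-3p'}\int_0^Rr^{1-p'/2}\,dr\int_{\mathbb R}\langle s\rangle^{-3p'/2}\,ds\le CR^{\,5-7p'/2}.
$$

The last exponent is nonpositive exactly when $p'\ge10/7$, that is, when $p\le10/3$. ∎

## 3. Proof of Theorem 2

Let $u$ be a global weak solution, and put

$$
N(R)=1+\int_{B_R}|u|^p\,dz\qquad(R\ge2).
$$

**Step 1: $N$ grows at most polynomially.** Let $\eta(z)=\chi(z/(2R))$. The derivatives of $\eta$ are bounded uniformly in $R$, and $L^*$ has order three. Hence $|D(\eta^6)|\le C$ and $|L^*(\eta^6)|\le C\eta^3$. By Young's inequality, and because $3p\ge6$,

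$$
|u\,L^*(\eta^6)|\le\tfrac12|u|^p\eta^{3p}+C\le\tfrac12|u|^p\eta^6+C .
$$

The left side vanishes outside $B_{2R}$. So (3) with $\psi=\eta^6$ gives $\frac12\int_Q|u|^p\eta^6\,dz\le CR^3$. Since $\eta=1$ on $B_R$,

$$
N(R)\le CR^3. \tag{6}
$$

**Step 2: $N$ is bounded.** Take $\psi=\psi_R$ in (3). By (b), $|D(\psi_R)|\le C$. By (a), Hölder's inequality and (c),

$$
c\int_{B_R}|u|^p\,dz\le\int_Q|u|^p\psi_R\,dz\le C+C\Big(\int_{B_{R^2}}|u|^p\,dz\Big)^{1/p}.
$$

Thus there is a constant $K\ge1$ such that

$$
N(R)\le K\,N(R^2)^{1/p}\qquad\text{for all }R\ge2 .
$$

Apply this inequality $j$ times and then use (6). Since $1+p^{-1}+p^{-2}+\dots=p'$, we get

$$
N(R)\le K^{p'}N\big(R^{2^j}\big)^{1/p^j}\le K^{p'}\,C^{1/p^j}\,R^{3(2/p)^j}.
$$

Because $p>2$, letting $j\to\infty$ gives $N(R)\le K^{p'}$ for every $R\ge2$. Hence $u\in L^p(Q)$.

**Step 3: passage to the limit.** For any $\rho>0$, properties (b) and (c) give

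$$
\Big|\int_Qu\,L^*\psi_R\,dz\Big|\le CR^{-2}\|u\|_{L^1(B_\rho)}+C\|u\|_{L^p(Q\setminus B_\rho)} .
$$

Letting first $R\to\infty$ and then $\rho\to\infty$, we see that the right side of (3) with $\psi=\psi_R$ tends to $0$. By (a), (b) and dominated convergence, the left side tends to $\int_Q|u|^p\,dz+\int u_1\,dx$. This sum is therefore zero. ∎

## 4. Proof of Theorem 1

By Theorem 2, it suffices to check that a mild solution $u$ on $[0,\infty)$ is a global weak solution.

Since $H^2\subset L^{2p}$, both $u$ and $f=|u|^p$ belong to $C([0,\infty);L^2)$. Take the Fourier transform of (2) in $x$. For almost every $\xi$, the result is the variation of constants formula for

$$
\hat u_{tt}+|\xi|^2(\hat u_t+\hat u)=\hat f,\qquad (\hat u,\hat u_t)|_{t=0}=(\hat u_0,\hat u_1).
$$

Given $\psi\in C_c^\infty(\mathbb R^3)$, multiply this equation by $g(t,\xi)=\hat\psi(t,-\xi)$ and integrate by parts in $t$:

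$$
\int_0^\infty\hat fg\,dt+\big[\hat u_1g-\hat u_0(g_t-|\xi|^2g)\big]_{t=0}=\int_0^\infty\hat u\,\big(g_{tt}+|\xi|^2g-|\xi|^2g_t\big)\,dt .
$$

The function $g$ is a Schwartz function with compact support in $t$, so we may integrate in $\xi$ and use Fubini's theorem. Plancherel's theorem then gives (3). ∎

## 5. Three dimensions

With a different free wave, the same argument recovers and extends the blow-up theorem of [1]. In this section all definitions are read with $x\in\mathbb R^3$ and $z\in\mathbb R^4$.

**Theorem 3.** *Theorems 1 and 2 hold in $\mathbb R^3$ for $2<p\le7/3$.*

*Proof.* Define $\psi_R$ as before, now with

$$
\Phi(t,x)=\frac1{4\pi}\int_{S^2}\frac{d\omega}{1+(t+x\cdot\omega)^2}=\frac{\arctan(t+r)-\arctan(t-r)}{2r}.
$$

As an average of smooth positive plane waves, $\Phi$ is smooth and positive and satisfies $\Box\Phi=0$. Also $\Phi(0)=1$. In place of (4) we have

$$
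|\partial^k\Phi|\le Ca^{-1}b^{-k}\qquad\text{on }Q,\quad0\le k\le3. \tag{7}
$$

To see this, consider two regions.

- If $r\le(1+t)/2$, then $1+|t+x\cdot\omega|\ge(1+t)/2\ge a/3$. The integral formula gives $|\partial^k\Phi|\le Ca^{-2-k}$, which implies (7).
- If $r\ge(1+t)/2$, then $b\le a\le3r$. Hence $|\partial^k(1/r)|\le Ca^{-1}b^{-k}$ and, by the chain rule, $|\partial^k\arctan(t\pm r)|\le Cb^{-k}$. The second formula for $\Phi$ gives (7).

Parts (a) and (b) of the Lemma follow as before. With (7) in place of (4), the right side of (5) becomes $CR^{-3}r^{-1}\langle t-r\rangle^{-1}$. Therefore

$$
\int_Q|L^*\psi_R|^{p'}dz\le CR^{4-3p'}\int_0^Rr^{2-p'}\,dr\int_{\mathbb R}\langle s\rangle^{-p'}\,ds\le CR^{\,7-4p'}.
$$

This is bounded when $p'\ge7/4$, that is, when $p\le7/3$, so (c) holds too. Sections 3 and 4 now apply unchanged, except that $R^3$ becomes $R^4$ in (6) and in its use in Step 2. ∎
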